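\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage{cleveref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\home}{home}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kCenter}{$k$-\textsc{Center}}
\newcommand{\kMedian}{$k$-\textsc{Median}}
\newcommand{\kMeans}{$k$-\textsc{Means}}

\title{Fully Scalable MPC Approximation Schemes for\\ Euclidean $k$-Means and $k$-Median}
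\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Euclidean clustering in the fully scalable regime of the Massively Parallel Computation (MPC) model, where a machine may be too small to store the $k$ centers. For $k$-means and $k$-median, the best known constant-round algorithms achieve a constant approximation ratio. Even in the plane, ratio $1+\eps$ was known only for inputs that satisfy a stability assumption.

We give a constant-round fully scalable MPC algorithm that computes a $(1+\eps)$-approximation for $k$-means and $k$-median, on arbitrary inputs and with at most $k$ centers. For fixed $\eps$ it works in every dimension $d=o(\log n/\log\log n)$ with $n^{1+o(1)}$ total memory, and in constant dimension the total memory is near-linear. The algorithm rests on a localization theorem: the input can be split at random into pieces of size $d^{O(d)}\log n$ that interact only through the number of centers they use.

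For $k$-center the situation is different. Under the 1-vs-2 cycles conjecture, every ratio below $2$ requires $\Omega(\log n)$ rounds already in $\RR^3$. Hence the known constant-round $(2+\eps)$-approximation has the best possible ratio.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\noindent\textbf{Clustering and the $(k,z)$-clustering problem.}
Let $P$ be a multiset of $n$ points in $\RR^d$, let $k\ge1$ be an integer, and let $z\ge1$ be a constant. The \emph{$(k,z)$-clustering} problem asks for a set $C\subset\RR^d$ of at most $k$ centers that minimizes
\[
  \cost(P,C):=\sum_{p\in P}\dist(p,C)^z .
\]
The case $z=1$ is \kMedian{} and the case $z=2$ is \kMeans. The \kCenter{} problem minimizes $\max_{p\in P}\dist(p,C)$ instead.

\paragraph{The MPC model and full scalability.}
In the MPC model~\cite{KSV10,GSZ11}, the input is spread over machines that have $s$ words of local memory each. In one round, a machine computes on its own data and then exchanges $O(s)$ words with other machines. Local computation is not charged. An algorithm is \emph{fully scalable} if it works with $s=n^\sigma$ for every constant $\sigma\in(0,1)$. When $k$ is much larger than $s$, no machine can hold a solution or a coreset. Thus the usual method of collecting a coreset on one machine is unavailable.

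\paragraph{Prior work on \kCenter.}
Czumaj, Gao, Ghaffari and Jiang~\cite{CGGJ25} gave constant-round fully scalable algorithms for \kCenter{} in dimension $d=o(\log n/\log\log n)$. They achieve ratio $2+\eps$ with $k$ centers, and ratio $1+\eps$ with $(1+\eps)k$ centers. They also pointed out that no fully scalable algorithm for \kMeans{} with $k$ centers was known, even for constant $d$ and with a polylogarithmic ratio.

\paragraph{Prior work on \kMedian{} and \kMeans.}
Bicriteria algorithms appear in~\cite{BW18,CGJKV24,BFOSS26}. Recently, Czumaj, Jiang, Jin, Lou and Wang~\cite{CJJLW26} obtained a constant approximation in constant rounds with $k$ centers, in any dimension. Ratio $1+\eps$ was achieved only for perturbation-resilient instances~\cite{CMZ22}. In the sequential setting, on the other hand, approximation schemes in low dimension are well established~\cite{ARR98,CKM19,FRS19,CFS21}. This leaves the following question.

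\begin{quote}
\emph{What is the best approximation ratio that a constant-round fully scalable algorithm can achieve for low-dimensional clustering, if it must respect the budget of $k$ centers?}
\end{quote}

\subsection{Our Results}
\label{sec:results}

We answer this question for all three objectives. For \kCenter, the answer is conditional and concerns $d\ge3$.

\paragraph{\kMedian{} and \kMeans.}
Our main result is an approximation scheme.

\begin{theorem}
\label{thm:main}
Fix $z\ge1$. For $\eps\in(0,1/2]$ there are $m=O(\eps^{-z-1}\log(1/\eps))$ and $\Phi=(d\,2^m)^{O(d)}$ for which the following holds. There is an MPC algorithm that, given $k\ge1$ and $n$ points in $\RR^d$ on machines with local memory $s\ge\Phi\cdot\poly\log n$, with probability $1-O(1/n)$ outputs at most $k$ centers that form a $(1+\eps)$-approximate solution to $(k,z)$-clustering. It uses $O(\log_s n)$ rounds and total memory $n\cdot\Phi\cdot\poly\log n$.
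\end{theorem}

The number of rounds depends on neither $\eps$ nor $d$, and there is no assumption on the aspect ratio. For fixed $\eps$ we have $\Phi=d^{O(d)}$. So for $d=o(\log n/\log\log n)$ and $s=n^\sigma$, the algorithm takes $O(1)$ rounds and $n^{1+o(1)}$ total memory. This is the same range of dimensions as in the low-dimensional \kCenter{} algorithms of~\cite{CGGJ25}. For constant $d$ and $\eps$, the total memory is $n\poly\log n$ and all local computation takes polynomial time.

\paragraph{\kCenter.}
The analogous statement for \kCenter{} fails. Recall the \emph{1-vs-2 cycles conjecture} (see, e.g., \cite{RVW18,YV18}). It states that, with local memory $N^\sigma$ for a constant $\sigma<1$ and polynomial total memory, $\Omega(\log N)$ rounds are needed to distinguish a cycle on $N$ vertices from two cycles on $N/2$ vertices.

\begin{theorem}
\label{thm:lower}
Assume the 1-vs-2 cycles conjecture, and fix $\eps>0$ and $\sigma<1/2$. Every MPC algorithm with local memory $n^\sigma$ and polynomial total memory that computes a $(2-\eps)$-approximate solution to \kCenter{} in $\RR^3$ with probability at least $2/3$ needs $\Omega(\log n)$ rounds.
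\end{theorem}

NP-hardness does not give this bound. The known hardness factor is $1.822$~\cite{FG88}, and MPC permits unbounded local computation. \Cref{thm:lower} shows that the ratio $2+\eps$ of~\cite{CGGJ25} is optimal, and that the extra centers in their bicriteria result are necessary. \Cref{tab:results} summarizes the bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
objective & ratio & centers & reference\\
\midrule
\kMedian, \kMeans & $O(1)$ & $(1+\eps)k$ & \cite{CGJKV24}\\
\kMedian, \kMeans & $O(1)$ & $k$ & \cite{CJJLW26}\\
\kMedian, \kMeans & $1+\eps$ & $k$ & \Cref{thm:main}\\
\midrule
\kCenter & $1+\eps$ & $(1+\eps)k$ & \cite{CGGJ25}\\
\kCenter & $2+\eps$ & $k$ & \cite{CGGJ25}\\
\kCenter & not $2-\eps$ for $d\ge3$ (conditional) & $k$ & \Cref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Constant-round fully scalable clustering in low dimension. The first two rows also hold in high dimension.}
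\label{tab:results}
\end{table}

\paragraph{Limitations.}
The memory bound is exponential in $\poly(1/\eps)$. For growing $d$, our local computation is an exhaustive search whose time is doubly exponential in $\poly(d/\eps)$. Our results do not improve the known ratios in dimension $\Theta(\log n)$.

\subsection{Technical Overview}
\label{sec:overview}

The near-linear sequential schemes run a dynamic program over a quadtree~\cite{CFS21,CKSS26}. For constant $d$ one could try to parallelize it, starting from the solution of~\cite{CJJLW26}. However, its tables are doubly exponential in $d$, so they stop fitting in memory at $d\approx\log\log n$. We instead split the input into small pieces that are solved independently. The difficulty is that a cluster cut by the partition may need an extra center. Giving up even one center elsewhere can raise the cost by an unbounded factor.

\paragraph{The price of a center.}
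We show that every instance has a \emph{price} $f$ with two properties (\Cref{sec:spare}). First, one can remove about $\eps^z\OPT/f$ centers from an optimal solution at a $1+O(\eps)$ loss. These become our spare centers. Second, all but $O(\OPT/f)$ optimal clusters are \emph{strong}: they are concentrated, and far from all other centers. The algorithm tries $O(\log(n/\eps))$ values of $f$.

\paragraph{Sites.}
The price assigns to each $x\in\RR^d$ a radius $r(x)$, in the manner of Mettu and Plaxton~\cite{MP03}. We compute a net with respect to this radius and move each net point to the centroid of its ball (\Cref{sec:sites}). The resulting \emph{sites} may be more than $k$ in number. But their cost is $O(\OPT)$, and every strong cluster has a site of its own.

\paragraph{Localization.}
We group the radii into random bands and cut each band by a random grid (\Cref{sec:local}). A point that is close to its site goes to the piece of that site, so the core of a strong cluster is never cut. Only $O(\OPT/f)$ sites can need an extra center, and each does so with small probability. The spare centers cover this demand.

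A point may also be served from a much denser region that belongs to another piece. To handle this, every piece promises to serve its own sites within a distance proportional to their radii. Other pieces can then \emph{borrow} these sites at a small penalty, without knowing which centers were opened. The only remaining interaction is the budget $k$, which is a knapsack problem (\Cref{sec:proof}).

\subsection{Related Work}

Several ingredients have earlier origins. Mettu--Plaxton radii were used in MPC in~\cite{CGJKV24}. Czumaj, Lammersen, Monemizadeh and Sohler~\cite{CLMS13} split planar facility location into independently solved cells; that problem has no budget on the number of centers. Paying for boundary centers by deleting cheap ones is a key step in the analysis of local search by Cohen-Addad, Klein and Mathieu~\cite{CKM19}. Charging the rare badly cut points to a constant-factor solution is due to Cohen-Addad, Feldmann and Saulpic~\cite{CFS21}. Random shifts go back to~\cite{HM85,Arora98}, and our compression of a piece is the exponential grid of Har-Peled and Mazumdar~\cite{HM04}. The curves in our lower bound resemble the wires of Feder and Greene~\cite{FG88}. To our knowledge, the new element is a partition into independent pieces of size $d^{O(d)}\log n$ that preserves both the ratio $1+\eps$ and the budget $k$.

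\section{Preliminaries}
\label{sec:prelim}

Let $B(x,r)$ be the closed ball of radius $r$ around $x$. Let $\OPT$ be the optimal cost of $(k,z)$-clustering on $P$. Constants in $O(\cdot)$ may depend on $z$, and on nothing else. We use the inequality $(a+b)^z\le2^z(a^z+b^z)$ and Minkowski's inequality freely. A \emph{scale} is an integer power of two. As in~\cite{CGGJ25}, a coordinate occupies one word.

\paragraph{Standard MPC primitives.}
Sorting, aggregation by key and broadcasting by key take $O(\log_s n)$ rounds~\cite{GSZ11}. Let $\mathcal G_\tau$ be the grid of half-open cubes of diameter $\tau$. Let $N_\tau(x)$ be the union of the cells of $\mathcal G_\tau$ that meet $B(x,\tau)$. It consists of $(2d)^{O(d)}$ cells and satisfies
\[
  B(x,\tau)\subseteq N_\tau(x)\subseteq B(x,2\tau).
\]
Suppose that $n$ points carry values. For $n$ queries $x$ at once, we can compute the sum or the minimum of the values in $N_\tau(x)$: aggregate by cell, and let each query request its cells. This takes $O(\log_s n)$ rounds and $n(2d)^{O(d)}\poly\log n$ total memory.

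We use two results of~\cite{CGGJ25}.

\begin{lemma}[{\cite[Section 4]{CGGJ25}}]
\label{lem:ruling}
Given $\tau>0$ and a set $X$ of at most $n$ points in $\RR^d$, one can deterministically compute $L\subseteq X$ such that the points of $L$ are more than $\tau$ apart and every point of $X$ is within distance $2\tau$ of $L$. This takes $O(\log_s n)$ rounds and $n(2d)^{O(d)}\poly\log n$ total memory, provided $s\ge(2d)^{O(d)}\poly\log n$.
\end{lemma}

\begin{lemma}[{\cite[Section 7.1]{CGGJ25}}]
\label{lem:coarse}
With probability at least $1-1/n$, one can compute an $O(n^7)$-approximation of the optimal \kCenter{} value. This takes $O(\log_s n)$ rounds and $n\poly(d\log n)$ total memory, provided $s\ge\poly(d\log n)$.
\end{lemma}

If $P$ has at most $k$ distinct points, we detect this by sorting and return them. So we assume $\OPT>0$.

\section{Radii and Sites}
\label{sec:sites}

Fix a parameter $f>0$, called the \emph{price}. For $x\in\RR^d$ define
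\[
  r(x):=\min\{r\ge0:\ |P\cap B(x,r)|\cdot r^z\ge f\}.
\]
The function $r$ is $1$-Lipschitz. It is at least $\tau_0:=(f/n)^{1/z}$ everywhere, and it is at most $f^{1/z}$ on $P$. Moreover,
\begin{equation}
\label{eq:sparse}
  |P\cap B(x,r)|<f/r^z\qquad\text{for all }0<r<r(x).
\end{equation}
Let $\rho(x):=2\tau$, where $\tau$ is the smallest scale with $|P\cap N_\tau(x)|\,\tau^z\ge f$. Then $\rho(x)$ is a scale and
\[
  r(x)\le\rho(x)<4r(x).
\]
The algorithm evaluates $\rho$ only at points with $r(x)=O(f^{1/z})$. This requires $O(\log n)$ scales, which are handled in parallel.

\begin{lemma}
\label{lem:sites}
Within the bounds of \Cref{thm:main}, one can deterministically compute a set $S\subset\RR^d$ of at most $n$ \emph{sites} and a map $\pi:P\to S$ with the following properties.
\begin{enumerate}
\item[(S1)] Distinct sites $a,b$ satisfy $\dist(a,b)>4\max\{r(a),r(b)\}$. Every site has $r(a)\le12f^{1/z}$.
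\item[(S2)] For every $p\in P$, some site is the centroid of a multiset $X\subseteq P\cap B(p,264r(p))$ with $|X|\ge f/(4r(p))^z$.
\item[(S3)] For every $p\in P$, we have $\dist(p,\pi(p))\le4\max\{\dist(p,S),\tau_0\}\le1056\,r(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $p\in P$ \emph{minimal} if $N_{16\rho(p)}(p)$ contains no $q\in P$ with $\rho(q)<\rho(p)$. For every scale $\tau$ in parallel, apply \Cref{lem:ruling} with threshold $16\tau$ to the minimal points with $\rho=\tau$. Let $L$ be the union of the outputs. For $\ell\in L$, let $X_\ell:=P\cap N_{\rho(\ell)}(\ell)$, and let $a_\ell$ be its centroid. Put $S:=\{a_\ell:\ell\in L\}$.

Distinct $\ell,\ell'\in L$ are more than $16\max\{\rho(\ell),\rho(\ell')\}$ apart. This follows from \Cref{lem:ruling} if their scales agree, and from minimality otherwise. Since $\dist(a_\ell,\ell)\le2\rho(\ell)$, we have $r(a_\ell)\le3\rho(\ell)$. This gives (S1).

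A point $p$ that is not minimal has, within distance $32\rho(p)$, a data point with at most half its scale. A minimal point $q$ has a point of $L$ of the same scale within distance $32\rho(q)$. Summing a geometric series, every $p\in P$ has some $\ell\in L$ with $\rho(\ell)\le\rho(p)$ and $\dist(p,\ell)\le64\rho(p)$. Then $X_\ell\subseteq B(p,66\rho(p))$ and $|X_\ell|\ge f/\rho(\ell)^z$. This gives (S2), and in particular $\dist(p,S)\le264r(p)$.

Finally, take the smallest scale $\tau\ge\tau_0$ for which $N_\tau(p)$ contains a site, and let $\pi(p)$ be such a site. This gives (S3). Every step is one of the primitives of \Cref{sec:prelim}, run on $O(\log n)$ scales.
\end{proof}

Every $x\in\RR^d$ has a data point $q$ within distance $r(x)$, and $r(q)\le2r(x)$. Hence
\begin{equation}
\label{eq:nearsite}
  \dist(x,S)\le529\,r(x)\qquad\text{for all }x\in\RR^d .
\end{equation}

\section{A Near-Optimal Solution with Spare Centers}
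\label{sec:spare}

This section is used only in the analysis. Let $C^*$ be an optimal solution. Since $\OPT>0$, it has $k$ distinct centers, each with a nonempty cluster. For $o\in C^*$, let $P_o$ be its cluster, let $w(o):=|P_o|$, and let $c(o):=\cost(P_o,\{o\})$. Define
\[
  D(o):=\dist(o,C^*\setminus\{o\}),\qquad \delta(o):=w(o)\,D(o)^z ,
\]
where both are infinite if $k=1$.

Sort the values $\delta(o)$ as $\delta_1\le\dots\le\delta_k$. Let $t$ be the largest index with $t\,\delta_t\le\eps^z\OPT$, and let $t=0$ if there is none. Call the first $t$ centers in this order \emph{cheap}. Every other center satisfies
\[
  \delta(o)>F:=\frac{\eps^z\OPT}{t+1}.
\]

\begin{definition}
The price $f$ is \emph{good} if $F/2<2000^zf\le F$. A center $o\in C^*$ is \emph{strong} if it is not cheap and $c(o)\le f/16^z$.
\end{definition}

Exactly one power of two is a good price. For a good price,
\begin{equation}
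\label{eq:price}
  t+1\le\OPT/f=O(\eps^{-z})(t+1).
\end{equation}
The number of centers that are not strong is then at most $t+16^z\OPT/f=O(\OPT/f)$. In the rest of this section, $f$ is good.

\begin{lemma}
\label{lem:strong}
Every strong center $o$ has a site $a$ with $\dist(a,o)^z\le8^zc(o)/w(o)$ and $\dist(a,o)\le r(a)/2$. Distinct strong centers have distinct such sites.
\end{lemma}

\begin{proof}
Write $w:=w(o)$ and $u:=(f/w)^{1/z}$. Since $wD(o)^z>F\ge2000^zf$, we have $D(o)>2000u$. So all data points in $B(o,1000u)$ belong to $P_o$.

By Markov's inequality, at least $w/2$ points of $P_o$ lie in $B(o,u/8)$. Let $p$ be one of them. Then $|P\cap B(p,2u)|(2u)^z\ge f$, so $r(p)\le2u$. By (S2), some site $a$ is the centroid of a multiset $X\subseteq P\cap B(o,529u)\subseteq P_o$ with $|X|\ge w/8^z$. By convexity,
\[
  \dist(a,o)^z\le c(o)/|X|\le8^zc(o)/w\le(u/2)^z .
\]
A ball around $a$ of radius less than $u$ contains at most $w$ data points, so $r(a)\ge u$. Finally, $\dist(a,o)<D(o)/2$, so $o$ is the unique nearest center of $a$ in $C^*$.
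\end{proof}

\begin{lemma}
\label{lem:sitecost}
We have $\cost(P,S)=O(\OPT)$ and $\sum_{p\in P}\dist(p,\pi(p))^z=O(\OPT)$.
\end{lemma}

\begin{proof}
If $o$ is strong, \Cref{lem:strong} gives $\cost(P_o,S)=O(c(o))$.

Suppose that $o$ is not strong. A point $p\in P_o$ with $\dist(p,o)\ge r(p)/4$ has $\dist(p,S)=O(\dist(p,o))$ by (S2). Every other point of $P_o$ has $r(p)<\frac43r(o)$ and lies in $B(o,r(o)/3)$. By \eqref{eq:sparse} there are fewer than $3^zf/r(o)^z$ such points, and each is within distance $O(r(o))$ of $S$. Hence $\cost(P_o,S)=O(c(o)+f)$.

There are $O(\OPT/f)$ centers that are not strong, so the first bound follows. The second follows from (S3) and $n\tau_0^z=f\le\OPT$.
\end{proof}

\begin{lemma}
\label{lem:spare}
For some $\kappa=\Theta(1/\eps)$ with $\kappa\ge2$, depending only on $\eps$ and $z$, there is a set $C'\subset\RR^d$ that contains all strong centers and satisfies
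\begin{enumerate}
\item $|C'|\le k-\lceil t/2\rceil+(t+1)/8$;
\item $\cost(P,C')\le(1+\eps)^z\OPT$;
\item $\dist(x,C')\le\kappa\,r(x)$ for every $x\in\RR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\ge1$, join every center of $C^*$ to its nearest other center, breaking ties by a fixed order on pairs. The resulting graph is a forest, so it has a proper $2$-coloring. One color contains at least $\lceil t/2\rceil$ cheap centers. Delete these, and send each deleted cluster to the nearest neighbor of its center, which survives. By Minkowski's inequality, the $z$-th root of the cost grows by at most $(t\delta_t)^{1/z}\le\eps\OPT^{1/z}$. Let $C'$ be the remaining set. If $t=0$, let $C':=C^*$.

Now, as long as some $x\in\RR^d$ has $\dist(x,C')>\kappa r(x)$, add $x$ to $C'$. Each data point in $B(x,r(x))$ had distance at least $(\kappa-1)r(x)$ to $C'$, and now has distance at most $r(x)$. So the cost drops by at least $((\kappa-1)^z-1)f$. By \eqref{eq:price}, we can choose $\kappa=\Theta(1/\eps)$ so that this is at least $8\cdot2^z\OPT/(t+1)$. The cost started below $2^z\OPT$, so at most $(t+1)/8$ points are added.
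\end{proof}

\section{Localization}
\label{sec:local}

We now define the pieces. The construction is valid for every price $f$. Let $c>0$ be a sufficiently small constant, and set
\[
  G:=16\kappa,\qquad \gamma:=c\,\eps/G,\qquad m:=\lceil c^{-1}\eps^{-z-1}\log(1/\gamma)\rceil .
\]
We write $\Phi$ for a bound of the form $(d\,2^m)^{O(d)}$. Note that $1/\eps\le2^m$, and that we may assume $m\ge1056$.

\paragraph{Bands and pieces.}
Choose $\theta\in\{0,\dots,m-1\}$ uniformly at random. \emph{Band} $j\in\mathbb Z$ consists of the scales in $[\beta_j,2^m\beta_j)$, where $\beta_j:=2^{\theta+jm}$. For band $j$, tile $\RR^d$ by cubes of side $\lambda_j:=md\,2^m\beta_j$, with a uniformly random shift. The same random vector, scaled by $\lambda_j$, may be used for all bands. A \emph{piece} $Q$ is a band together with one of its cubes, and we write $\beta_Q,\lambda_Q$ for its parameters. A point $x\in\RR^d$ \emph{belongs} to the piece formed by the band of $\rho(x)$ and the cube that contains $x$.

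Call $p\in P$ \emph{inner} if $\dist(p,\pi(p))\le\rho(p)/8$, and \emph{outer} otherwise. Put $\home(p):=\pi(p)$ for inner points and $\home(p):=p$ for outer points. In both cases,
\begin{equation}
\label{eq:home}
  \dist(p,\home(p))\le r(p)/2,\qquad r(p)/2\le r(\home(p))\le 3r(p)/2 .
\end{equation}
Let $P_Q$ consist of the data points whose home belongs to $Q$, and let $S_Q$ consist of the sites that belong to $Q$. We keep only the pieces with $P_Q\cup S_Q\neq\emptyset$. There are at most $2n$ of them.

\paragraph{Borrowed sites.}
Consider the cells of $\mathcal G_{\beta_Q}$ that meet the cube of side $3\lambda_Q$ concentric with $Q$. There are at most $\Phi$ of them. From each such cell that contains a site, take a site with the smallest value of $\rho$. Call the resulting set $B_Q$. Sites of $S_Q$ are more than $\beta_Q$ apart by (S1), so $|S_Q|\le\Phi$ as well.

For a finite set $C\subset\RR^d$, possibly empty, define
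\[
  d_Q(x,C):=\min\Big\{\dist(x,C),\ \min_{b\in B_Q}\big(\dist(x,b)+G\rho(b)\big)\Big\}.
\]
This function is $1$-Lipschitz in $x$. Call $C$ \emph{feasible for $Q$} if $d_Q(a,C)\le G\rho(a)/2$ for all $a\in S_Q$.

The next lemma shows that borrowing is safe.

\begin{lemma}
\label{lem:valid}
Let $C_Q$ be feasible for $Q$ for every piece $Q$, and let $C:=\bigcup_QC_Q$. Then $\dist(x,C)\le d_Q(x,C_Q)$ for every $x\in\RR^d$ and every piece $Q$.
\end{lemma}

\begin{proof}
It suffices to show that $\dist(a,C)\le G\rho(a)$ for every site $a$. We use induction on $\rho(a)$. Let $a\in S_Q$. By feasibility, either $C_Q$ has a point within distance $G\rho(a)/2$ of $a$, or some site $b$ satisfies $\dist(a,b)+G\rho(b)\le G\rho(a)/2$. In the second case $\rho(b)<\rho(a)$, so $\dist(a,C)\le\dist(a,b)+G\rho(b)$ by induction.
\end{proof}

Borrowing also gives every point a fallback.

\begin{lemma}
\label{lem:fallback}
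For every $p\in P_Q$, we have $d_Q(p,\emptyset)=O(G)\,r(p)$.
\end{lemma}

\begin{proof}
If $p$ is inner, then $\pi(p)$ lies in the cube of $Q$. If $p$ is outer, then $p$ lies in that cube and $\dist(p,\pi(p))\le1056\cdot2^m\beta_Q\le\lambda_Q$. In either case, some $b\in B_Q$ has $\dist(b,\pi(p))\le\beta_Q$ and $\rho(b)\le\rho(\pi(p))$. By (S3) and the Lipschitz property, both $\dist(p,\pi(p))$ and $\rho(\pi(p))$ are $O(r(p))$. By \eqref{eq:home}, also $\beta_Q\le\rho(\home(p))=O(r(p))$.
\end{proof}

The following is the main technical lemma.

\begin{lemma}[Localization]
\label{lem:local}
Let $f$ be good. With probability at least $4/5$, there are sets $C_Q$ such that
\begin{enumerate}
\item $\sum_Q|C_Q|\le k$;
\item $d_Q(a,C_Q)\le2\kappa\rho(a)$ for every piece $Q$ and every $a\in S_Q$;
\item $\sum_Q\sum_{p\in P_Q}d_Q(p,C_Q)^z\le(1+O(\eps))\OPT$;
\item $|C_Q|\le|S_Q|$ for all but $O(\OPT/f)$ pieces.
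\end{enumerate}
\end{lemma}

\subsection{Proof of \Cref{lem:local}}

Let $C'$ be the solution of \Cref{lem:spare}. Call a site $a$ \emph{tight} if $\dist(a,C')\le r(a)/2$, and \emph{loose} otherwise. For a tight site $a$, fix a nearest center $o(a)\in C'$. By (S1), distinct tight sites have distinct centers. The \emph{home} of $o\in C'$ is the tight site $a$ with $o(a)=o$ if there is one, and $o$ itself otherwise.

\begin{lemma}
\label{lem:loose}
There are $O(\OPT/f)$ loose sites, and at least $k-O(\OPT/f)$ tight sites.
\end{lemma}

\begin{proof}
The second bound follows from \Cref{lem:strong}, because $C'$ contains all strong centers.

For the first bound, note that by (S1) the balls $B(a,r(a))$ for $a\in S$ are disjoint, and that $a$ is the nearest site to every point of its ball. If $a$ is loose, each data point $p$ in its ball satisfies $\dist(p,S)+\dist(p,C')>r(a)/2$. The ball contains at least $f/r(a)^z$ data points. So it contributes $\Omega(f)$ to $\cost(P,S)+\cost(P,C')$. This sum is $O(\OPT)$ by \Cref{lem:sitecost,lem:spare}.
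\end{proof}

\paragraph{Padded points.}
Call $x\in\RR^d$ \emph{padded} if all scales in $[\gamma r(x),r(x)/\gamma]$ lie in one band $j$, and $B(x,r(x)/\gamma)$ lies in one cube of that band. The first condition fails with probability $O(\log(1/\gamma)/m)$. If it holds, then
\begin{equation}
\label{eq:band}
  \beta_j\le2\gamma r(x)\qquad\text{and}\qquad r(x)/\gamma\le2^m\beta_j .
\end{equation}
The second condition then fails with probability at most $2d\,2^m\beta_j/\lambda_j=2/m$. So every fixed point is unpadded with probability at most $\eta=O(c\,\eps^{z+1})$. The function $r$, the sites and $C'$ do not depend on the random choices.

\paragraph{The solution.}
Let $C_Q$ consist of the centers of $C'$ whose home belongs to $Q$, together with the loose sites in $S_Q$ that are not padded.

\begin{lemma}
\label{lem:padded}
If $x$ is padded and belongs to the piece $Q$, then $d_Q(x,C_Q)\le(1+\eps)\dist(x,C')$.
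\end{lemma}

\begin{proof}
Let $o$ be a nearest center of $x$ in $C'$. Then $\dist(x,o)\le\kappa r(x)$, and so $r(o)\le(\kappa+1)r(x)$.

Suppose first that $r(o)\ge2\gamma r(x)$, and let $h$ be the home of $o$. Since $\dist(o,h)\le r(h)/2$, we have $\frac23r(o)\le r(h)\le2r(o)$. Therefore
\[
  \gamma r(x)\le\rho(h)\le8(\kappa+1)r(x)\qquad\text{and}\qquad\dist(x,h)\le(2\kappa+1)r(x).
\]
As $8(\kappa+1)\le1/\gamma$ and $x$ is padded, $h$ belongs to $Q$. So $o\in C_Q$, and the bound holds.

Now suppose that $r(o)<2\gamma r(x)$. The Lipschitz property gives $\dist(x,o)\ge r(x)/2$. By \eqref{eq:nearsite}, there is a site $b$ for which $\dist(o,b)$ and $\rho(b)$ are both $O(\gamma)r(x)$. This site lies in $B(x,r(x)/\gamma)$, and hence in the cube of $Q$. So some $b'\in B_Q$ has $\dist(b,b')\le\beta_Q$ and $\rho(b')\le\rho(b)$. Using \eqref{eq:band},
\[
  d_Q(x,C_Q)\le\dist(x,b')+G\rho(b')\le\dist(x,o)+O(G\gamma)\,r(x)\le(1+\eps)\dist(x,o),
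\]
where the last step holds because $G\gamma=c\,\eps$ and $c$ is small.
\end{proof}

\paragraph{Property 1.}
By \Cref{lem:loose} and \eqref{eq:price}, the expected number of unpadded loose sites is $\eta\cdot O(\eps^{-z})(t+1)\le(t+1)/80$. With probability at least $9/10$ there are at most $(t+1)/8$ of them. In that case
\[
  \sum_Q|C_Q|\le k-\lceil t/2\rceil+(t+1)/4 .
\]
For $t\ge1$ the right-hand side is at most $k$. For $t=0$ it is $k+1/4$, and the left-hand side is an integer.

\paragraph{Property 2.}
Let $a\in S_Q$. If $a$ is tight, then $o(a)\in C_Q$. If $a$ is loose and unpadded, then $a\in C_Q$. If $a$ is padded, \Cref{lem:padded} gives $d_Q(a,C_Q)\le(1+\eps)\kappa r(a)$. The bound holds in each case.

\paragraph{Property 3.}
Let $p\in P_Q$, and put $u(p):=\dist(p,\pi(p))+\dist(p,C')$. We claim that, for every outcome of the random choices,
\begin{equation}
\label{eq:worst}
  d_Q(p,C_Q)=O(G)\,u(p).
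\end{equation}
There are three cases.
\begin{itemize}
\item If $p$ is inner and $a:=\pi(p)$ is tight, then $o(a)\in C_Q$. Hence $d_Q(p,C_Q)\le\dist(p,a)+\dist(a,C')\le2u(p)$.
\item If $p$ is inner and $a:=\pi(p)$ is loose, then $u(p)\ge\dist(a,C')>r(a)/2\ge r(p)/4$ by \eqref{eq:home}.
\item If $p$ is outer, then $u(p)>r(p)/8$.
\end{itemize}
In the last two cases, \eqref{eq:worst} follows from \Cref{lem:fallback}.

If $p$ is padded, then by \eqref{eq:home} it belongs to the same piece as its home, namely $Q$. So by \Cref{lem:padded}, the padded points contribute at most $(1+\eps)^z\cost(P,C')\le(1+\eps)^{2z}\OPT$ in total.

By \Cref{lem:sitecost,lem:spare}, $\sum_pu(p)^z=O(\OPT)$. So by \eqref{eq:worst}, the unpadded points contribute $\eta\cdot O(G^z)\OPT=O(\eps)\OPT$ in expectation. By Markov's inequality, they contribute $O(\eps)\OPT$ with probability at least $9/10$.

\paragraph{Property 4.}
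Each $C_Q$ contains a distinct center for every tight site in $S_Q$. Whenever Property~1 holds, \Cref{lem:loose} leaves only $O(\OPT/f)$ other centers in all pieces together. A piece with $|C_Q|>|S_Q|$ contains one of them.

This proves \Cref{lem:local}.\qed

\section{Proof of \Cref{thm:main}: The MPC Algorithm}
\label{sec:proof}

\subsection{Solving a Piece on One Machine}

A piece may contain many data points, so we compress it. For $p\in P$, let $\tau(p)$ be the largest scale that is at most $\eps\max\{\dist(p,\pi(p)),\tau_0\}$. Let $\hat p$ be the center of the cell of $\mathcal G_{\tau(p)}$ that contains $p$. Define
\[
  \mu:=\Big(\sum_{p\in P}\dist(p,\hat p)^z\Big)^{1/z},\qquad
  \widehat\cost_Q(C):=\sum_{p\in P_Q}d_Q(\hat p,C)^z .
\]
The algorithm can compute $\mu$. For a good price, $\mu=O(\eps)\OPT^{1/z}$ by \Cref{lem:sitecost}.

\begin{lemma}
\label{lem:small}
For every price and every piece $Q$, the set $X_Q:=\{\hat p:p\in P_Q\}\cup S_Q$ has at most $\Phi\log n$ distinct points.
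\end{lemma}

\begin{proof}
By (S3), the scale $\tau(p)$ takes $O(\log(n/\eps))$ values. Fix one value $\tau$. An inner point of $P_Q$ with this value lies within distance $2\tau/\eps$ of a site in $S_Q$. So the inner points occupy at most $|S_Q|(2d/\eps)^{O(d)}\le\Phi$ cells of $\mathcal G_\tau$. An outer point of $P_Q$ lies in the cube of $Q$ and has $\tau(p)\ge\eps\beta_Q/16$. So the outer points also occupy at most $\Phi$ cells.
\end{proof}

Thus one machine can store $X_Q$ with multiplicities, as well as $B_Q$ and the values of $\rho$ on $S_Q\cup B_Q$. It can then evaluate $\widehat\cost_Q$ and test feasibility.

Next we make the search finite. Let $\tau_1:=c^{-1}Gf^{1/z}$. By \Cref{lem:fallback}, (S1) and (S3), every $x\in X_Q$ has $d_Q(x,\emptyset)\le\tau_1$. Let $Y_Q$ consist of the centers of the cells of $\mathcal G_{\eps\tau}$ that meet $B(x,\tau)$, over all $x\in X_Q$ and all scales $\tau\in[\tau_0,2\tau_1]$. Then $|Y_Q|\le\Phi\log^2n$.

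\begin{lemma}
\label{lem:finite}
There is a number $J=\Phi^{O(d)}$ with the following property. If $f$ is good, then with probability at least $4/5$ there are sets $C_Q\subseteq Y_Q$, each feasible for its piece and of size at most $J$, such that
\[
  \sum_Q|C_Q|\le k\qquad\text{and}\qquad\sum_Q\widehat\cost_Q(C_Q)\le(1+O(\eps))\OPT .
\]
\end{lemma}

\begin{proof}
Start with the sets of \Cref{lem:local}. We first reduce their sizes.

By \eqref{eq:home}, every $p\in P_Q$ has $r(p)>\beta_Q/6$ and lies in the cube of side $3\lambda_Q$ concentric with $Q$. By \eqref{eq:sparse}, a cell of $\mathcal G_{\beta_Q/8}$ that contains such a point contains $O(f/\beta_Q^z)$ data points. Hence $|P_Q|\le\Phi_1f/\beta_Q^z$ for some $\Phi_1=(d\,2^m)^{O(d)}$.

Let $T_Q$ consist of $S_Q$ and the centers of the cells of $\mathcal G_{\eps\beta_Q/\Phi_1}$ that meet $P_Q$. Then $\cost(P_Q,T_Q)\le\eps f$. Moreover, $|T_Q|\le J$ for some $J=\Phi^{O(d)}$ that does not depend on $Q$. Whenever $|C_Q|>J$, replace $C_Q$ by $T_Q$. This preserves Properties~1 and~2. By Property~4 it affects $O(\OPT/f)$ pieces, so it adds $O(\eps)\OPT$ to the cost.

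Now replace each $p$ by $\hat p$. By Minkowski's inequality, the $z$-th root of the total cost grows by at most $\mu$.

Finally, discard each $y\in C_Q$ with $\dist(y,X_Q)>\tau_1$. This does not change $d_Q$ on $X_Q$. For every other $y\in C_Q$, let $\tau$ be the smallest scale that is at least $\max\{\dist(y,X_Q),\tau_0\}$, and move $y$ to the center of its cell in $\mathcal G_{\eps\tau}$. The new point is in $Y_Q$. For each $x\in X_Q$, a value $v=d_Q(x,C_Q)$ grows to at most $(1+2\eps)v+2\eps\tau_0$.

For $a\in S_Q$, the new value is at most $4\kappa\rho(a)+\tau_0\le G\rho(a)/2$. So $C_Q$ is feasible. Since $n\tau_0^z=f\le\OPT$, Minkowski's inequality shows that the total cost is still $(1+O(\eps))\OPT$.
\end{proof}

\subsection{Combining the Pieces}

\begin{algorithm}[ht]
\caption{MPC algorithm for $(k,z)$-clustering}
\label{alg:main}
\begin{algorithmic}[1]
\State use \Cref{lem:coarse} to list $O(\log(n/\eps))$ powers of two that include the good price
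\For{each listed price $f$, and $O(\log n)$ independent repetitions, in parallel}
  \State compute $\rho$, $S$ and $\pi$ (\Cref{lem:sites}), the points $\hat p$, and $\mu$
  \State draw the bands and cubes, and send each compressed piece $Q$, with $B_Q$, to one machine
  \State for each $Q$ and $0\le j\le\min\{J,|Y_Q|\}$, minimize $\widehat\cost_Q$ over feasible $C\subseteq Y_Q$ with $|C|\le j$
  \State choose one such set per piece, with at most $k$ centers in total, and get a bound $v$ on their total cost
  \label{line:knapsack}
  \State record the certificate $U:=(v^{1/z}+\mu)^z$, or $U:=\infty$ if no choice is found
\EndFor
\State return the union of the chosen sets in the run with the smallest $U$
\end{algorithmic}
\end{algorithm}

\paragraph{Guessing the price.}
If $R$ is the optimal \kCenter{} value, then $R^z\le\OPT\le nR^z$. Also $\eps^z\OPT/(n+1)\le F\le\OPT$. So \Cref{lem:coarse} confines the good price to a range of ratio $(n/\eps)^{O(1)}$, with probability at least $1-1/n$.

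\paragraph{The knapsack step.}
We implement line~\ref{line:knapsack} as follows. Let $V$ be the set of numbers $(\eps f/n)(1+\eps/\log n)^i$, for $i\ge0$, that are at most $K\eps^{-z}nf$, where $K$ is a large constant. By \eqref{eq:price}, for a good price this range contains all the costs that matter. We have $|V|=\poly(\eps^{-1}\log n)$.

Place the pieces at the leaves of a balanced binary tree. Each node stores a table $A:V\to\mathbb N\cup\{\infty\}$. At a leaf, $A(v)$ is the smallest $j$ whose computed cost is at most $v$. At a node whose children have tables $A_1$ and $A_2$, let
\[
  A(v):=\min\{A_1(v_1)+A_2(v_2):\ v_1,v_2\in V,\ v_1+v_2\le v\}.
\]
At the root, take the smallest $v$ with $A(v)\le k$, and trace the choices back to the leaves.

The chosen sets have at most $k$ centers and total cost at most $v$. Conversely, rounding at the leaves adds at most $2\eps f$ in total, and each of the $O(\log n)$ levels loses a factor of $1+\eps/\log n$. So if the sets of \Cref{lem:finite} exist, then $v\le(1+O(\eps))\OPT$.

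\paragraph{Error analysis.}
Consider any run with $U<\infty$, and let $C$ be the union of its chosen sets. By \Cref{lem:valid}, every $p\in P_Q$ satisfies $\dist(p,C)\le\dist(p,\hat p)+d_Q(\hat p,C_Q)$. So Minkowski's inequality gives $\cost(P,C)\le U$, whether or not the price is good.

In a run with the good price, $U\le(1+O(\eps))\OPT$ with probability at least $4/5$. With $O(\log n)$ repetitions, some run achieves this with probability at least $1-1/n$. The returned set therefore has at most $k$ centers and cost $(1+O(\eps))\OPT$. Rescaling $\eps$ gives the stated ratio.

\paragraph{Round and space analysis.}
All runs are executed in parallel. The sites are computed within the required bounds by \Cref{lem:sites}. The compressed pieces are formed by sorting and aggregation. To obtain the sets $B_Q$, we aggregate the sites by cell for each of the $O(\log n)$ relevant bands, and each piece requests its at most $\Phi$ cells. By \Cref{lem:small}, a piece and its search fit in $\Phi\poly\log n$ words.

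In the knapsack step, one machine evaluates $\Theta(\log s)$ consecutive levels of the tree, because $s$ exceeds a fixed power of $|V|$. So this step takes $O(\log_sn)$ rounds. In total, the algorithm uses $O(\log_sn)$ rounds and $n\,\Phi\poly\log n$ memory. The search within a piece examines $(\Phi\log n)^{O(J)}$ sets, which is polylogarithmic in $n$ when $d$ and $\eps$ are constants.

This proves \Cref{thm:main}.\qed

\section{Proof of \Cref{thm:lower}: Lower Bound for \kCenter}
\label{sec:lower}

We are given a graph on the vertices $1,\dots,N$ that is either one cycle or two cycles of equal length. We turn each cycle into a gently curved closed chain of points in $\RR^3$.

\paragraph{The curves.}
Number the edges $1,\dots,N$. Give vertex $v$ the two \emph{ports} $2v$ and $2v+1$, and assign one port to each of its two edges. This takes $O(1)$ rounds by sorting. Represent $v$ by the segment from $(2v,0,0)$ to $(2v+1,0,0)$. Represent edge $h$, with ports $a$ and $b$, by the polygonal path through
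\[
  (a,0,0),\quad(a,0,h),\quad(a,1,h),\quad(b,1,h),\quad(b,0,h),\quad(b,0,0).
\]
Each port and each height is used by only one edge. So we obtain disjoint simple closed lattice curves, one for each cycle.

Scale the picture by a large constant $L=L(\eps)$, and replace each corner by a quarter circle of radius $L/4$. Cut the curves at the midpoints of the vertex segments. This leaves one arc for each edge, with length between $L$ and $O(NL)$.

\paragraph{The points.}
Choose bits $b_1,\dots,b_N$ uniformly at random, subject to their sum being even. Divide the arc of edge $h$ into $n_h$ parts of equal length in $[2-8/L,2]$, where $n_h\equiv b_h\pmod2$. This is possible: for an arc of length $\Lambda$, one of $\lceil\Lambda/2\rceil$ and $\lceil\Lambda/2\rceil+1$ works.

Let $P$ be the set of all division points. Then $n:=|P|=\sum_hn_h$ is even and satisfies $N\le n=O(N^2L)$. Each point is determined by its edge and its index, so $P$ can be generated in $O(1)$ rounds. Put $k:=n/2$.

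Consecutive points on a curve are at distance at most $2$. Now consider two points that are not consecutive. The curvature is at most $4/L$, so if they are within arc length $L/10$ of each other, their distance is at least $4-O(1/L)$. Otherwise their distance is $\Omega(L)$. So for large $L$, a ball of radius $2-\eps$ contains at most two points of $P$, and two such points are consecutive on one curve.

\paragraph{The reduction.}
If the graph is one cycle, pairing consecutive points shows that the optimal \kCenter{} value is at most $1$. So with probability at least $2/3$, a $(2-\eps)$-approximation algorithm returns $k$ centers that cover $P$ with radius $2-\eps$.

If the graph has two cycles, then with probability $1/2$ both curves carry an odd number of points. In that case, covering $P$ with radius $2-\eps$ requires $k+1$ centers.

We can test whether the returned centers cover $P$ with radius $2-\eps$ in $O(1)$ rounds and polynomial total memory, by comparing all pairs. The test succeeds with probability at least $2/3$ for one cycle, and with probability at most $1/2$ for two cycles. Hence $O(\log N)$ parallel repetitions distinguish the two cases with high probability.

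The local memory is $n^\sigma=O(N^{2\sigma})$, and $2\sigma<1$. By the conjecture, the algorithm needs $\Omega(\log N)=\Omega(\log n)$ rounds.\qed

\end{document}
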